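\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a sharp pinching theorem]{A short proof of the sharp scalar curvature pinching theorem for Lagrangian submanifolds in the nearly K\"ahler six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Sun and Yin proved that a connected closed Lagrangian submanifold of the homogeneous nearly K\"ahler $\mathbb S^6(1)$ with scalar curvature $\tau\ge\frac{23}8$ is totally geodesic or congruent to the Berger sphere of Dillen--Verstraelen--Vrancken. We give a shorter proof. Once they are expressed through the infinitesimal rotations of the cubic form, the required tensor estimates reduce to two applications of the Cauchy--Schwarz inequality, and no normal form of the cubic is needed.
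\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Simons' formula \cite{Simons} gives a gap for the length of the second fundamental form $h$ of a closed minimal submanifold of a sphere, but in higher codimension it seldom gives the sharp one. For a Lagrangian submanifold of the nearly K\"ahler six-sphere, $h$ is a harmonic cubic in three variables. The action of the rotation group on this cubic provides a short route to the sharp gap.

Throughout, $J$ is the homogeneous nearly K\"ahler structure that the Cayley numbers induce on $\mathbb S^6(1)$. An immersed submanifold $M^3$ is called Lagrangian when $J$ maps its tangent spaces onto its normal spaces. It is then minimal by a theorem of Ejiri \cite{Ejiri}, so its scalar curvature is $\tau=6-|h|^2$.

Pinching of the sectional curvature $K$ was understood first. For closed $M$, the condition $K>\frac1{16}$ forces $h=0$ \cite{DOVV}. Dillen, Verstraelen and Vrancken \cite{DVV} classified the case $K\ge\frac1{16}$. Their list contains an embedded Berger sphere with $|h|^2=\frac{25}8$ (see also \cite[Sect.~3]{HYY2019}). Conditions on the Ricci curvature were studied in \cite{Li,ADV,HYY2020}.

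For the scalar curvature, Hou \cite{Hou} showed that $|h|^2<\frac52$ implies $h=0$. Hu, Yin and Yin \cite{HYY2019} asked for the optimal constant and for the submanifold that attains it. The recent theorem of Ge, Jia and Li \cite{GJL} on arbitrary closed minimal submanifolds gives the constant $3$ in dimension three. The optimal constant for Lagrangian submanifolds is larger, and it was found by Hu, Sun and Yin.

\begin{theorem}[Hu--Sun--Yin \cite{HSY}]\label{thm:main}
Suppose that a connected closed Lagrangian submanifold $M^3$ of $\mathbb S^6(1)$ satisfies $|h|^2\le\frac{25}8$, that is, $\tau\ge\frac{23}8$. Then either $M^3$ is totally geodesic, or $|h|^2\equiv\frac{25}8$ and $M^3$ is congruent to the Berger sphere of Dillen--Verstraelen--Vrancken.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. Apart from the basic structure equations, we quote only the classification in \cite{DVV}, which identifies the equality case as it does in \cite{HSY}.

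\begin{remark}
We keep the strategy of \cite{HSY}, which is to add a weighted Simons identity to an integral identity for the Ricci tensor. This produces a symmetric tensor $A$, bilinear in $h$ and its derivative, that enters once quadratically and once linearly. The main work in \cite{HSY} is to control these two terms. It involves a componentwise evaluation of a quadratic form, the computation of sextic invariants in a normal form of $h$, and a further sextic inequality proved by a sum of squares.

Here those computations are replaced by Lemmas \ref{lem:quad} and \ref{lem:lin}, each proved in a few lines. The resulting integrand is visibly nonnegative under the pinching condition. Its vanishing gives $K\ge\frac1{16}$ directly, so the classification of $J$-parallel submanifolds is not needed either. The second theorem of \cite{HSY}, on the condition $\Ric\ge\frac18$, uses the finer estimates of that paper and is not reproved here.
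\end{remark}

\begin{remark}
Luo, Sun and Yin \cite{LSY} applied the same strategy to minimal Legendrian submanifolds of $\mathbb S^{2n+1}$. The bound $S\le\frac35|h|^2g$ for the Gram tensor $S$ of $h$, and the use of $\det(\frac35|h|^2g-S)$ in dimension three, appear in \cite[Lemma~2.1 and (2.9)]{LSY}. In that setting there is no term linear in $A$, and their derivative estimate leaves too little room to absorb it by the argument below. Writing Bochner curvature terms through infinitesimal rotations is a classical device; see \cite{Poor} and \cite[Chap.~9]{Petersen}.
\end{remark}

Sect.~\ref{sect:2} derives the two differential identities from a single Bochner formula. Sect.~\ref{sect:3} contains the two estimates and the integral inequality, and Sect.~\ref{sect:4} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sect:2}

Let $M^3$ be Lagrangian in $\mathbb S^6(1)$, and put $G(X,Y)=(\overline\nabla_XJ)Y$. We use the following standard facts (\cite{Ejiri}; see \cite[Sect.~2]{HYY2019}). The form $\omega(X,Y,Z)=\langle G(X,Y),JZ\rangle$ is the Riemannian volume form of an orientation of $M$. In an oriented orthonormal frame, the cubic $h_{ijk}=\langle h(e_i,e_j),Je_k\rangle$ is symmetric and trace-free, and
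\begin{equation}\label{eq:normal}
\nabla^\perp_{e_l}(Je_i)=J\nabla_{e_l}e_i+\omega_{lim}Je_m .
\end{equation}
Repeated indices are summed, \emph{except for $k$}, whose sums are always displayed. From now on $h$ denotes the cubic, and $\nabla$ or a semicolon denotes the Levi-Civita derivative of $M$. We shall often use $\omega_{lia}\omega_{ljb}=\delta_{ij}\delta_{ab}-\delta_{ib}\delta_{aj}$.

Put
$$
S_{ij}=h_{iab}h_{jab},\qquad s=\tr S=|h|^2,\qquad B=S-\tfrac13sg .
$$
The Gauss equation gives $\Ric=2g-S$. By an \emph{eigenframe} we mean an oriented orthonormal basis at one point in which $S=\operatorname{diag}(\mu_1,\mu_2,\mu_3)$. In formulas involving eigenvalues, $i$ and $j$ are the two indices other than $k$. Since $\dim M=3$, an eigenframe diagonalizes the curvature operator. Its eigenvalues are the sectional curvatures of the planes $e_k^\perp$, namely
\begin{equation}\label{eq:K}
K_k=\tfrac12\tau-\Ric(e_k,e_k)=1+\mu_k-\tfrac12s .
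\end{equation}

Let $L_k$ be the infinitesimal rotation about $e_k$. It acts on a $p$-tensor $\varphi$ by
$$
(L_k\varphi)_{i_1\dots i_p}
=\omega_{ki_1m}\varphi_{mi_2\dots i_p}+\dots+\omega_{ki_pm}\varphi_{i_1\dots i_{p-1}m}.
$$
It obeys the Leibniz rule, annihilates $g$, and commutes with contractions and permutations of indices. With $I$ a string of $p-1$ indices, set
$$
(\diver\varphi)_I=\varphi_{iI;i},\qquad
(\curl\varphi)_{kI}=\omega_{kli}\varphi_{iI;l}.
$$
If $\varphi$ and $\psi$ are symmetric and trace-free, then
\begin{align}
\langle L_k\varphi,\psi\rangle&=p\,\omega_{kli}\varphi_{iI}\psi_{lI},\label{eq:pair}\\
\omega_{kli}(L_l\varphi)_{iI}&=(p+1)\varphi_{kI},\label{eq:curlL}\\
\varphi_{iI;l}\varphi_{lI;i}&=|\nabla\varphi|^2-|\curl\varphi|^2.\label{eq:curlnorm}
\end{align}
In \eqref{eq:pair} all $p$ slots contribute equally. In \eqref{eq:curlL} the first slot contributes $2\varphi_{kI}$, and each other slot contributes $\varphi_{kI}$. Formula \eqref{eq:curlnorm} is the expansion of $|\curl\varphi|^2$.

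\begin{lemma}\label{lem:L}
We have $|L_kh|^2=9s-15S_{kk}$. In an eigenframe, therefore,
\begin{equation}\label{eq:nu}
\nu_k:=\tfrac35s-\mu_k=\tfrac1{15}|L_kh|^2\ge0,\qquad \sum_k\nu_k=\tfrac45s .
\end{equation}
In such a frame we also have $|L_kB|^2=2(\mu_i-\mu_j)^2$.
\end{lemma}

\begin{proof}
Take $k=1$. By \eqref{eq:pair},
\begin{align*}
|L_1h|^2&=3\,\omega_{1li}\omega_{1lm}S_{im}+6\,\omega_{1li}\omega_{1am}h_{iab}h_{lmb}\\
&=3(s-S_{11})+6\sum_b\Big(\sum_{i,a\ge2}h_{iab}^2-(h_{22b}+h_{33b})^2\Big).
\end{align*}
Since $h_{22b}+h_{33b}=-h_{11b}$, the sum over $b$ equals $s-2S_{11}$. This proves the first formula. In an eigenframe, $(L_1B)_{23}=(L_1B)_{32}=\mu_3-\mu_2$, and the other entries vanish.
\end{proof}

As in \cite{HYY2019,HSY}, we separate from $\nabla h$ the part that is forced by $\overline\nabla J\ne0$. Define
\begin{equation}\label{eq:T}
T_l=\nabla_{e_l}h-\tfrac14L_lh,\qquad T_{liab}=(T_l)_{iab}.
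\end{equation}

\begin{lemma}\label{lem:T}
The $4$-tensor $T$ is symmetric and trace-free, and
$$
\curl h=h,\qquad \diver h=0,\qquad \sum_k\langle L_kh,T_k\rangle=0,\qquad
|\nabla h|^2=|T|^2+\tfrac34s .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, the Codazzi equation says that $h_{iab;l}-\omega_{lbm}h_{iam}$ is symmetric in $l,i$. Hence
$$
(\curl h)_{kab}=\omega_{kli}\omega_{lbm}h_{iam}=h_{kab}.
$$
Together with \eqref{eq:curlL} for $p=3$, this gives $\omega_{kli}T_{liab}=0$. Thus $T$ is symmetric in its first two indices. It is symmetric and trace-free in the last three, and so in all four.

The expressions $(L_lh)_{lab}$ and $\sum_k\langle L_kh,T_k\rangle$ vanish, because each of their terms contracts $\omega$ with a symmetric pair of indices. The first vanishing gives $\diver h=0$. The second gives $|\nabla h|^2=|T|^2+\frac1{16}\sum_k|L_kh|^2$, and $\sum_k|L_kh|^2=12s$ by Lemma \ref{lem:L}.
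\end{proof}

For a symmetric trace-free $p$-tensor field $\varphi$, consider the vector field
$$
V(\varphi)_l=\varphi_{iI}\varphi_{lI;i}-\varphi_{lI}\varphi_{iI;i}.
$$
The second derivatives in its divergence combine to $\varphi_{iI}(R(e_l,e_i)\varphi)_{lI}$. In an eigenframe the curvature acts on tensors by $R(e_l,e_i)=\sum_k\omega_{kli}K_kL_k$. So \eqref{eq:pair} yields the Bochner formula
\begin{equation}\label{eq:bochner}
\diver V(\varphi)=\varphi_{iI;l}\varphi_{lI;i}-|\diver\varphi|^2
+\tfrac1p\sum_kK_k|L_k\varphi|^2 .
\end{equation}
We apply it first to $h$, which gives Simons' identity, and then to $B$.

\begin{lemma}\label{lem:simons}
We have
\begin{equation}\label{eq:simons}
\tfrac12\Delta s=|T|^2+5\sum_k\big(K_k-\tfrac1{16}\big)\nu_k .
\end{equation}
\end{lemma}

\begin{proof}
The equation $\curl h=h$ means that $h_{iI;l}-h_{lI;i}=\omega_{lim}h_{mI}$. Since $\omega_{lim}S_{im}=0$ and $\diver h=0$, it follows that $V(h)=\frac12\nabla s$. By \eqref{eq:curlnorm}, \eqref{eq:nu} and Lemma \ref{lem:T}, formula \eqref{eq:bochner} now reads
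$$
\tfrac12\Delta s=|T|^2-\tfrac14s+5\sum_kK_k\nu_k .
$$
Finally, $\frac14s=\frac5{16}\sum_k\nu_k$.
\end{proof}

Define a symmetric tensor $A$ by
\begin{equation}\label{eq:A}
A_{jk}=\tfrac16\big(\langle L_jh,T_k\rangle+\langle L_kh,T_j\rangle\big).
\end{equation}
It is trace-free by Lemma \ref{lem:T}. Up to sign it is the tensor $A$ of \cite{HSY}, and the next lemma takes the place of Lemmas 2.4, 3.1 and 3.2 of that paper.

\begin{lemma}\label{lem:B}
If $M$ is closed, then
\begin{equation}\label{eq:B}
\int_M\sum_k\big(K_k-\tfrac1{16}\big)(\mu_i-\mu_j)^2\dd M
\le\int_M\Big(\tfrac13|A|^2+\tfrac12\langle A,B\rangle+\tfrac7{216}|\nabla s|^2\Big)\dd M .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:curlnorm},
$$
0\le\sum_{i,j,l}(B_{ij;l}+B_{jl;i}+B_{li;j})^2=3|\curl B|^2+9B_{ij;l}B_{lj;i}.
$$
Integrating \eqref{eq:bochner} for $\varphi=B$ and using Lemma \ref{lem:L}, we therefore get
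\begin{equation}\label{eq:B1}
\int_M\sum_kK_k(\mu_i-\mu_j)^2\dd M\le\int_M\Big(|\diver B|^2+\tfrac13|\curl B|^2\Big)\dd M .
\end{equation}
By \eqref{eq:T} and the Leibniz rule,
$$
B_{ij;l}=T_{liab}h_{jab}+h_{iab}T_{ljab}+\tfrac14(L_lB)_{ij}-\tfrac13s_{;l}\delta_{ij}.
$$
Contract with $\omega_{kli}$. The first term drops out, and \eqref{eq:pair} and \eqref{eq:curlL} give
$$
(\curl B)_{kj}=\tfrac13\langle L_kh,T_j\rangle+\tfrac34B_{kj}-\tfrac13\omega_{klj}s_{;l}.
$$
So the symmetric part of $\curl B$ is $A+\frac34B$. From the definition of the curl and $\tr B=0$ we also have $\omega_{maj}(\curl B)_{aj}=(\diver B)_m$, which determines the skew part. Hence
$$
|\curl B|^2=|A+\tfrac34B|^2+\tfrac12|\diver B|^2 .
$$
The contracted Bianchi identity gives $\diver B=\frac16\nabla s$. Inserting these formulas in \eqref{eq:B1} and using $3|B|^2=\sum_k(\mu_i-\mu_j)^2$, we obtain \eqref{eq:B}.
\end{proof}

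\section{Two algebraic estimates and an integral inequality}\label{sect:3}

We now bound the two terms of \eqref{eq:B} that contain $A$.

\begin{lemma}\label{lem:quad}
We have $|A|^2\le\frac12s|T|^2$.
\end{lemma}

\begin{proof}
Fix any oriented orthonormal basis. For a tensor $\varphi$, let $\varphi^{(n)}$ be the part formed by the components with exactly $n$ indices different from $1$. These parts are mutually orthogonal.

In each slot, $L_1$ annihilates $e_1$ and acts on $e_1^\perp$ as an isometry. Hence it preserves the decomposition, and $|L_1h^{(n)}|\le n|h^{(n)}|$. A component of $T^{(n)}$ has the index $1$ in $4-n$ of its four slots, so the symmetry of $T$ gives $|(T_1)^{(n)}|^2=\frac{4-n}4|T^{(n)}|^2$. Since $n^2(4-n)\le9$ for $n=1,2,3$, we obtain
$$
3|A_{11}|=|\langle L_1h,T_1\rangle|
\le\sum_{n=1}^3\tfrac12n\sqrt{4-n}\,|h^{(n)}||T^{(n)}|\le\tfrac32|h||T| .
$$
As $e_1$ is arbitrary, each eigenvalue of $A$ has square at most $\frac14s|T|^2$. Since $\tr A=0$, the eigenvalues can be written as $x,y,-(x+y)$ with $xy\ge0$. Then $|A|^2\le2(x+y)^2\le\frac12s|T|^2$.
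\end{proof}

In the linear term we may add any multiple of $g$ to $B$, because $\tr A=0$. We choose the multiple so that nothing is lost on the Berger sphere, where $S$ has eigenvalues $\frac35s,\frac15s,\frac15s$.

\begin{lemma}\label{lem:lin}
Put $\kappa_k=\mu_k-\frac15s$. Then
$$
\tfrac12\langle A,B\rangle\le\tfrac1{16}|T|^2+\tfrac53\sum_k\kappa_k^2\nu_k .
$$
\end{lemma}

\begin{proof}
In an eigenframe,
$$
\tfrac12\langle A,B\rangle=\tfrac12\sum_k\kappa_kA_{kk}
=\sum_k2\big\langle\tfrac13\kappa_kL_kh,\tfrac14T_k\big\rangle
\le\sum_k\Big(\tfrac19\kappa_k^2|L_kh|^2+\tfrac1{16}|T_k|^2\Big).
$$
Now apply \eqref{eq:nu}.
\end{proof}

\begin{proposition}\label{prop:main}
If $M^3$ is a closed Lagrangian submanifold of $\mathbb S^6(1)$, then
\begin{equation}\label{eq:main}
\int_M\Big\{4\det\big(\tfrac35sg-S\big)
+\tfrac15\big(\tfrac{25}8-s\big)\big(4|B|^2+\tfrac{79}{75}s^2+\tfrac38s\big)\Big\}\dd M\le0 .
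\end{equation}
\end{proposition}

\begin{proof}
Put $w=\frac16s+\frac1{16}$. Lemmas \ref{lem:quad} and \ref{lem:lin} give
$$
\tfrac13|A|^2+\tfrac12\langle A,B\rangle\le w|T|^2+\tfrac53\sum_k\kappa_k^2\nu_k .
$$
Multiplying \eqref{eq:simons} by $w$ and integrating by parts gives
$$
\int_M\Big(w|T|^2+\tfrac1{12}|\nabla s|^2\Big)\dd M
=-\int_M5w\sum_k\big(K_k-\tfrac1{16}\big)\nu_k\dd M .
$$
Since $\frac7{216}<\frac1{12}$, these two relations and \eqref{eq:B} imply $\int_MF\dd M\le0$, where
$$
F=\sum_k\big(K_k-\tfrac1{16}\big)\big((\mu_i-\mu_j)^2+5w\nu_k\big)-\tfrac53\sum_k\kappa_k^2\nu_k .
$$

It remains to identify $F$ with the integrand of \eqref{eq:main}. Let $u=\frac{25}8-s$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $\kappa_1,\kappa_2,\kappa_3$. By \eqref{eq:K} and \eqref{eq:nu},
$$
K_k-\tfrac1{16}=\kappa_k+\tfrac3{10}u,\qquad \nu_k=\kappa_i+\kappa_j,\qquad \sigma_1=\tfrac25s .
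$$
Consequently
\begin{align*}
\sum_k\kappa_k(\kappa_i-\kappa_j)^2&=\sigma_1\sigma_2-9\sigma_3,&
\sum_k\kappa_k\nu_k&=2\sigma_2,\\
\sum_k\kappa_k^2\nu_k&=\sigma_1\sigma_2-3\sigma_3,&
\nu_1\nu_2\nu_3&=\sigma_1\sigma_2-\sigma_3 .
\end{align*}
As $\mu_i-\mu_j=\kappa_i-\kappa_j$, it follows that
$$
F=4\nu_1\nu_2\nu_3+\big(10w-\tfrac{14}3\sigma_1\big)\sigma_2+\tfrac3{10}u\big(3|B|^2+4ws\big).
$$
Here $10w-\frac{14}3\sigma_1=\frac15u$ and $\sigma_2=\frac13\sigma_1^2-\frac12|B|^2=\frac4{75}s^2-\frac12|B|^2$. Therefore
$$
F=4\nu_1\nu_2\nu_3+\tfrac15u\big(4|B|^2+\tfrac4{75}s^2+6ws\big).
$$
Since $6ws=s^2+\frac38s$, this is the integrand of \eqref{eq:main}.
\end{proof}

\section{Proof of the pinching theorem}\label{sect:4}

The equality case is identified by the following result.

\begin{theorem}[{\cite[Main Theorem]{DVV}}]\label{thm:DVV}
Let $M^3$ be a connected complete Lagrangian submanifold of $\mathbb S^6(1)$ with $K\ge\frac1{16}$. If $M^3$ is not totally geodesic and $K\not\equiv\frac1{16}$, then $M^3$ is congruent to the Berger sphere of Dillen--Verstraelen--Vrancken.
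\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first term of the integrand in \eqref{eq:main} is $4\nu_1\nu_2\nu_3$, which is nonnegative by \eqref{eq:nu}. The second term is nonnegative because $s\le\frac{25}8$. Both are continuous, so both vanish identically. In particular $s(\frac{25}8-s)=0$ everywhere. Since $M$ is connected, either $s\equiv0$ and $M$ is totally geodesic, or $s\equiv\frac{25}8$.

In the second case, fix a point and choose the eigenframe so that $\nu_1=0$. Then $L_1h=0$, and the Leibniz rule gives $L_1B=0$. By Lemma \ref{lem:L}, $\mu_2=\mu_3$. Hence, by \eqref{eq:nu} and \eqref{eq:K},
$$
(\mu_1,\mu_2,\mu_3)=\big(\tfrac{15}8,\tfrac58,\tfrac58\big),\qquad
(K_1,K_2,K_3)=\big(\tfrac{21}{16},\tfrac1{16},\tfrac1{16}\big).
$$
The $K_k$ are the eigenvalues of the curvature operator, so $K\ge\frac1{16}$ on $M$ and $K\not\equiv\frac1{16}$. By Theorem \ref{thm:DVV}, $M$ is congruent to the Berger sphere of Dillen--Verstraelen--Vrancken.
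\end{proof}

\end{document}
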